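\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{The cover time of a biased random walk on an expander}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors, the edge cover time of the random walk that prefers unvisited edges on every bounded-degree expander. It has order $n\max\{1,\log(k+1),\max_\ell \ell^{-1}\log(N_\ell+1)\}$, where $n$ is the number of vertices, $k$ the number of vertices of odd degree and $N_\ell$ the number of $\ell$-cycles. In particular it is $\Theta(n\log n)$ on all odd-degree expanders, which was previously known for random regular graphs. On a $2$-connected expander, no rule for choosing among the unvisited edges can avoid the term $n\log k$. For odd $r$, every $3$-connected $r$-regular expander requires $(1-o(1))\frac{r}{2(r-2)}n\log n$ steps, so the random regular graph is asymptotically the fastest of these. The proofs rest on an exact correspondence with annihilating random walks.
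\end{abstract}

\section{Introduction}

Our subject is the biased random walk of Orenshtein and Shinkar \cite{OS} and Berenbrink, Cooper and Friedetzky \cite{BCF}. It crosses an unvisited edge whenever its current vertex has one, and otherwise moves to a random neighbour. The unvisited edge is chosen uniformly at random, except where we explicitly allow other \emph{rules}; Section \ref{sec:outline} has the details. Let $T_V$ and $T_E$ be the numbers of steps needed to visit all vertices and all edges of $G$, and let $C_V^b(G)$ and $C_E^b(G)$ be their expectations.

The parity of the degrees is known to matter. On even-degree expanders of logarithmic girth both cover times are linear \cite{BCF,OS}. For the random $r$-regular graph $G_r$ with $r$ odd, Cooper, Frieze and Johansson \cite{CFJ} ($r=3$) and Johansson \cite{J} (general $r$) proved that w.h.p.\footnote{\emph{With high probability}, that is, with probability tending to $1$ as $n\to\infty$.}
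\begin{equation}\label{eq:known}
C_V^b(G_r)\sim\frac1{r-2}\,n\log n,\qquad C_E^b(G_r)\sim\frac r{2(r-2)}\,n\log n .
\end{equation}
Their proofs generate the graph together with the walk, and so do not apply to any given graph. The question of what happens on odd-degree expanders in general was raised in \cite{BCF}. We determine the order of the edge cover time on every bounded-degree expander, whatever the parities of its degrees.

Fix $\Delta$ and $h>0$. An \emph{expander} will mean a simple graph on $n\ge2$ vertices, of maximum degree at most $\Delta$, in which at least $h|S|$ edges leave each set $S$ of at most $n/2$ vertices. Positive constants $c,C$, and those in asymptotic notation, depend only on $\Delta$ and $h$. All bounds hold for every starting vertex. If $G$ has $k$ vertices of odd degree and $N_\ell$ cycles of length $\ell$, put
$$
\Lambda(G)=\max\left\{1,\ \log(k+1),\ \max_{\ell\ge3}\frac{\log(N_\ell+1)}{\ell}\right\}.
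$$

\begin{theorem}\label{thm:main}
Every expander $G$ satisfies
$$
c\,n\Lambda(G)\le C_E^b(G)\le C\,n\Lambda(G).
$$
The upper bound holds under every rule.
\end{theorem}

Thus a family of expanders has linear edge cover time if and only if $k$ is bounded and $N_\ell\le e^{O(\ell)}$ uniformly in $\ell$. The logarithm in \eqref{eq:known} is the logarithm of the number of odd vertices. For example, deleting a matching of $j$ edges from a Ramanujan graph of large even degree and logarithmic girth \cite{LPS} gives edge cover time $\Theta(n\log(j+2))$. Deleting $n^{0.01}$ edges already destroys the whole gain over the simple random walk.

Orenshtein and Shinkar \cite{OS} proved the upper bounds $O(n\log n)$ for regular expanders, and $O(n+n\log n/g)$ when the degree is even and the girth is $g$. For bounded degrees, both are contained in Theorem \ref{thm:main}. As far as we know, no superlinear lower bound had been proved on any explicit family of odd-degree expanders.

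The cost of the odd vertices does not come from choosing edges at random. It must also be paid by a walker who knows the graph and chooses among the unvisited edges optimally.

\begin{theorem}\label{thm:rule}
If $G$ is a $2$-connected expander, then under every rule $C_E^b(G)\ge c\,n\log(k+2)$.
\end{theorem}

Some connectivity assumption is needed. Attach a leaf to each vertex of an even-degree expander of logarithmic girth. All degrees become odd, but the rule that takes the pendant edge first covers the graph in expected time $O(n)$.

Feige \cite{Fe} showed that the complete graph asymptotically minimises the cover time of the simple random walk. For the biased walk on regular expanders of odd degree, the random regular graph plays this role.

\begin{theorem}\label{thm:sharp}
Fix $\e>0$ and an odd $r\ge3$. If $G$ is a $3$-connected $r$-regular expander, then w.h.p.
$$
T_E\ge(1-\e)\frac{r}{2(r-2)}\,n\log n .
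$$
\end{theorem}

The constant is best possible by \eqref{eq:known}, since $G_r$ is w.h.p.\ a $3$-connected expander \cite{Bo,Fr}.

For the vertex cover time our result is partial. It requires no expansion, but does require that the walk can get around a vertex locally. Call $v$ \emph{$q$-avoidable} if there is a set $D_v$ of at most $q$ vertices which induces a connected graph, contains all vertices at distance $2$ from $v$, and contains none at distance at most $1$.

\begin{theorem}\label{thm:vertex}
Let $G$ be a connected graph in which all degrees are odd and at most $\Delta$, and at least $\e n$ vertices are $q$-avoidable. Then w.h.p.\ $T_V\ge c'n\log n$, where $c'>0$ depends only on $\Delta,q,\e$.
\end{theorem}

This applies to hexagonal tori, for instance. It also applies to the Cartesian product of an odd-regular and an even-regular expander of large girth, where together with Theorem \ref{thm:main} it gives $C_V^b=\Theta(n\log n)$. We do not determine the vertex cover time of an arbitrary odd-degree expander of large girth, nor do we prove an upper bound matching Theorem \ref{thm:sharp} for an explicit family.

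\section{Proof outline}\label{sec:outline}

Let $G=(V,E)$ have $m$ edges. An edge is \emph{red} until it is first crossed and \emph{blue} afterwards. A vertex is \emph{active} if it has a red edge and \emph{exhausted} otherwise. From an active vertex the walk takes a \emph{red step}, along a red edge chosen by the rule. A rule may use the graph, the entire past and independent randomness. From an exhausted vertex the walk takes a \emph{blue step}, to a uniformly random neighbour. We let the walk run forever. There are exactly $m$ red steps, so our task is to count the blue ones.

Write $X$ for the current position, $A$ for the set of active vertices, and $Y\subseteq A$ for the set of vertices with an odd number of red edges. The proofs follow the symmetric difference
$$
\eta=Y\,\triangle\,\{X\}.
$$

\begin{definition}
A \emph{token process} is a sequence of sets $\eta_t\subseteq V$, adapted to a filtration $(\FF_t)$, such that $\eta_{t+1}=\eta_t\triangle\{x_t,x_t'\}$. Here $x_t\in\eta_t$ is $\FF_t$-measurable and, given $\FF_t$, the vertex $x_t'$ is a uniformly random neighbour of $x_t$.
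\end{definition}

In words, a scheduler picks a token, the token takes a simple random walk step, and two tokens that meet annihilate. Statements about token processes may be applied conditionally from any stopping time.

\begin{lemma}\label{lem:tokens}
Under any rule, red steps leave $\eta$ unchanged. Observed at the blue steps, $\eta$ is a token process in which $x_t$ is the position of the walk. It starts with $k\pm1$ tokens, and has exactly one token once all edges are blue.
\end{lemma}

\begin{proof}
A red step from $x$ to $x'$ changes both $Y$ and $\{X\}$ by $\{x,x'\}$. A blue step changes only $\{X\}$, and it starts from an exhausted vertex $x$, so that $x\notin Y$ and $x\in\eta$. Initially $|Y|=k$, and finally $Y=\emptyset$.
\end{proof}

When all degrees are even there is one token, and we recover the observation of \cite{BCF,OS} that the blue steps form a simple random walk. In general the red steps only decide which token moves next. From now on time is counted in blue steps, and the state at time $t$ is the state just before blue step $t+1$.

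Tokens moved by an adversarial scheduler were studied by Coppersmith, Tetali and Winkler \cite{CTW}, who bounded the meeting time of two tokens from above. Haslegrave and Keevash \cite{HK} proved $\Theta(n\log n)$ bounds for annihilation on expanders when the moving particle is chosen at random. As in their proof, we show that reducing the number of tokens by a constant factor takes $\Omega(n)$ steps with probability bounded away from zero. The new difficulty is that a scheduler can keep tokens close together, so that they collide long before they mix. We deal with this by an exponential potential which is almost a submartingale under every schedule.

Sections \ref{sec:props} and \ref{sec:walks} collect facts about expanders and hitting times. Section \ref{sec:eta} states the main estimate on the number of tokens, whose proof is in Section \ref{sec:counts}. Theorems \ref{thm:main} and \ref{thm:rule} are deduced in Section \ref{sec:cover}. Sections \ref{sec:trails} and \ref{sec:vertex} prove Theorems \ref{thm:sharp} and \ref{thm:vertex}. Throughout we may assume that $n$ is large, and, until Section \ref{sec:vertex}, that $G$ is an expander.

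\section{Properties of expanders}\label{sec:props}

Let $P$ be the transition matrix of the simple random walk, $\pi(x)=d(x)/2m$ its stationary distribution, and $Q=(I+P)/2$ the matrix of the lazy walk. By Cheeger's inequality \cite{SJ}, the nontrivial eigenvalues of $Q$ lie in $[0,1-\gamma]$, where $\gamma=h^2/4\Delta^2$. The kernel $p_t(x,y)=Q^t(x,y)/d(y)$ is symmetric, and the spectral decomposition gives, for $U,W\subseteq V$,
\begin{equation}\label{eq:mix}
\Bigl|\sum_{x\in U,\,y\in W}p_t(x,y)-\frac{|U||W|}{2m}\Bigr|\le(1-\gamma)^t\sqrt{|U||W|}.
\end{equation}
Let $\tau=\Theta(\log n)$ be the least multiple of $4$ with $(1-\gamma)^{\tau/4}\le n^{-3}$, and define
$$
g(x,y)=\sum_{t=0}^{\tau}p_t(x,y).
$$

\begin{lemma}\label{lem:green}
The kernel $g$ has the following properties.
\begin{enumerate}[(i)]
\item For all $x,z$ we have $\displaystyle 0\le\sum_yP(x,y)g(y,z)-g(x,z)+\frac{2\cdot\mathbf 1_{x=z}}{d(z)}\le\frac Cn$.
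\item For all $x$ we have $g(x,x)\ge1/\Delta$ and $\sum_yg(x,y)\le\tau+1$.
\item If $1\le|U|\le|W|$ then
$$
\sum_{x\in U,\,y\in W}g(x,y)\le C|U|\log\frac{e|W|}{|U|}+\frac{C|U||W|\tau}n,
$$
and the first term is $O(\sqrt{|U||W|})$.
\item For fixed $\delta>0$ and any $z$, at most $C(\delta)$ vertices $x$ have $g(x,z)\ge\delta$.
\item If $G$ is $2$-connected, there is a constant $c_0>0$ such that $g(z,z)-g(x,z)\ge c_0$ whenever $x\ne z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P-I=2(Q-I)$, the expression in (i) equals $2p_{\tau+1}(x,z)$, and \eqref{eq:mix} applies. Part (ii) is immediate. For (iii), bound the contribution of each $t\le\gamma^{-1}\log(|W|/|U|)$ by $|U|$, and use \eqref{eq:mix} for the remaining $t$. Part (iv) is (iii) with $U=\{z\}$ and $W=\{x:g(x,z)\ge\delta\}$.

For (v), let $u=g(z,z)-g(\cdot,z)$. By (i), $Pu\le u$ off $z$, so $u\ge0$ by the minimum principle. It follows that $u(x)\ge u(y)/\Delta$ whenever $x\ne z$ and $y$ is adjacent to $x$. By (ii) and (iv), all but $C$ vertices have $u\ge1/2\Delta$. As $G-z$ is connected, it contains a path of length at most $C$ from $x$ to such a vertex. Hence $u(x)\ge\Delta^{-C}/2\Delta$.
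\end{proof}

\begin{lemma}\label{lem:core}
The graph $G$ contains a $2$-connected expander $G_0$ on $n_0\ge cn$ vertices, with the same $\Delta$ and $h$, such that each component of $G-E(G_0)$ has at most $C$ vertices, exactly one of which is in $G_0$.
\end{lemma}

We call $G_0$ the \emph{core} and these components \emph{clusters}.

\begin{proof}
Let $z$ be a cut vertex. A union of components of $G-z$ with at most $n/2$ vertices has at most $\Delta/h$ vertices. So one component has more than $n/2$ vertices, and the others have at most $\Delta/h$ in total. In the block-cut tree, direct the edge from each cut vertex towards its large component away from that vertex, and direct its other edges towards it. The tree has a sink, which must be a block $G_0$. Each cluster consists of a vertex $z$ of $G_0$ and the small components of $G-z$, if any. Hence $n_0\ge n/(1+\Delta/h)$, and $G_0$ is $2$-connected.

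Finally, let $S$ contain at most half of the vertices of $G_0$. The edges leaving $S$ in $G_0$ are those leaving the union of its clusters in $G$. This union and its complement each have at least $|S|$ vertices, so there are at least $h|S|$ such edges.
\end{proof}

\section{Simple random walks}\label{sec:walks}

Let $H_S$ denote the hitting time of a set $S$. The first lemma refines an argument of \cite{OS} by averaging over the starting points of the runs of blue steps.

\begin{lemma}\label{lem:halve}
Under any rule and from any state, the expected number of blue steps needed to reduce $|A|$ to at most half its value is $O(n)$.
\end{lemma}

\begin{proof}
For nonempty $S$ let $u_S(x)=\E_xH_S$ for the simple random walk. Then $u_S=0$ on $S$ and $(I-P)u_S=1$ off $S$. Writing $\bar u=\E_\pi u_S$, the Poincar\'e inequality gives
$$
\pi(S)\bar u^2\le\Var_\pi u_S\le\gamma^{-1}\langle u_S,(I-P)u_S\rangle_\pi=\bar u/\gamma .
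$$
So $\bar u$ and $\Var_\pi u_S$ are both $O(n/|S|)$. By Cauchy--Schwarz, any $B$ with $|B|\le3|S|$ satisfies
\begin{equation}\label{eq:amort}
\sum_{x\in B}u_S(x)\le|B|\bar u+\sqrt{2m|B|\Var_\pi u_S}=O(n).
\end{equation}

Suppose $|A|=a$ initially, and consider the maximal runs of blue steps that begin while $|A|>a/2$. A run starting at $x$ has conditional expected length $u_A(x)$, with $A$ the current active set. Every run but the first starts at a vertex that has just become exhausted. The starting points are therefore distinct, and there are at most $a+1$ of them. Since $A$ only shrinks, the sum of the conditional expectations is bounded by \eqref{eq:amort}, with $S$ the active set during the last of these runs.
\end{proof}

\begin{lemma}\label{lem:avoid}
In a token process with at most $b$ tokens, for any nonempty $S\subseteq V$ and $T\ge b\tau$,
$$
\Pr\{x_t\notin S\text{ for all }t<T\}\le5^b\exp\{-c|S|(T-b\tau)/n\}.
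$$
\end{lemma}

\begin{proof}
Let $\theta=\gamma\pi(S)/2$. A function $u$ vanishing on $S$ has $\Var_\pi u\ge\pi(S)\E_\pi u^2$, so the restriction of $Q$ to $V\setminus S$ has norm at most $1-2\theta$. By \eqref{eq:mix}, the lazy walk from any vertex satisfies $\Pr\{H_S>\tau+t\}\le2e^{-2\theta t}$. The same then holds for the simple random walk. Hence $f(x)=\E_xe^{\theta H_S}$ satisfies $1\le f\le5e^{\theta\tau}$, and $Pf=e^{-\theta}f$ off $S$.

Annihilation removes factors $f\ge1$ from the product $\prod_{x\in\eta_t}f(x)$. So $e^{\theta t}\prod_{x\in\eta_t}f(x)$ is a supermartingale up to the first time that $x_t\in S$, and Markov's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:coupon}
Let $K_1,\dots,K_M$ be disjoint sets of at most $\ell$ vertices each. Consider a token process with at most $b$ tokens, none of them initially in these sets, where $b\ell\le\sqrt n$. The expected time until every $K_i$ has been entered by a token is at least
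$$
\frac{cn}{\ell}\log\frac{M}{Cb\ell}.
$$
\end{lemma}

\begin{proof}
It suffices to show that if $s\ge C_0b\ell$ sets have not been entered, with $C_0$ large, then the time $T$ needed to enter half of them has mean at least $cn/\ell$. Let $S$ be the union of the sets not yet entered, and let $\Psi=\sum_{x\in\eta,\,v\in S}g(x,v)$. By Lemma \ref{lem:green}(iii), initially
$$
\Psi\le C\sqrt{b\ell s}+Cb\ell s\tau/n\le s/4\Delta .
$$
The moving token lies outside $S$, so by Lemma \ref{lem:green}(i) its move increases $\Psi$ by at most $C\ell s/n$ in expectation. If it enters some $K_i$, then removing $K_i$ from $S$ decreases $\Psi$ by at least $1/\Delta$. Annihilation can only decrease $\Psi$. As $\Psi\ge0$, optional stopping gives $s/2\Delta\le s/4\Delta+C\ell s\,\E T/n$.
\end{proof}

\begin{lemma}\label{lem:occupation}
In any token process and for any vertex $v$, the expected number of $t<T$ with $x_t=v$ is $O(\log n+T/n)$.
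\end{lemma}

\begin{proof}
The sum $\sum_{x\in\eta_t}g(x,v)$ lies in $[0,\tau+1]$. By Lemma \ref{lem:green}(i), its conditional expected increment is at most $C/n-(2/\Delta)\mathbf 1_{x_t=v}$.
\end{proof}

\section{The set $\eta$}\label{sec:eta}

\subsection{The number of tokens}

The following is our main estimate. It is proved in Section \ref{sec:counts}.

\begin{lemma}\label{lem:key}
There are constants $\alpha,c_1>0$ with the following property. On a $2$-connected expander, any token process started with $1\le j\le n/\log n$ tokens has, with probability at least $\alpha$, more than $\alpha j$ tokens after $\lceil c_1n\rceil$ steps.
\end{lemma}

\begin{corollary}\label{cor:tokens}
Consider a token process started with $j\ge1$ tokens on a $2$-connected expander.
\begin{enumerate}[(i)]
\item The expected time until at most one token remains is at least $cn\log j-Cn$.
\item Let $\omega=\log\log n$. If $j\ge n/2$, then w.h.p.\ at least $ne^{-C\omega^2}$ tokens remain after $n\omega^2$ steps.
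\end{enumerate}
\end{corollary}

\begin{proof}
Wait until there are at most $n/\log n$ tokens. Their number is then some $j_0\ge\min\{j,n/\log n-2\}$. Divide the rest of the process into stages, each ending when the number of tokens is at most $\alpha$ times its value at the start of the stage. Tokens vanish two at a time. So if $j_0(\alpha/2)^s\ge2$, at least $j_0(\alpha/2)^s$ tokens remain at the end of stage $s$. By Lemma \ref{lem:key}, the total length of the first $s$ stages stochastically dominates $c_1n\Bin(s,\alpha)$. For (i) take $s$ as large as possible, and for (ii) take $s=\lceil2\omega^2/\alpha c_1\rceil$.
\end{proof}

\subsection{Tokens on the core}

Let $\eta^0$ be the set of core vertices whose cluster contains an odd number of elements of $\eta$. Let $k_0$ be the number of vertices of odd degree in $G_0$. A \emph{core step} is a blue step along an edge of $G_0$.

\begin{lemma}\label{lem:coretokens}
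Observed at the core steps, $\eta^0$ is a token process on $G_0$. Initially it differs from the set of odd-degree vertices of $G_0$ only at the vertex whose cluster contains the start of the walk. It has one token once all edges are blue.
\end{lemma}

\begin{proof}
Only core steps change $\eta^0$. Suppose one is taken from $z$. Then $z$ is exhausted, so every red edge meeting its cluster lies inside the cluster. The cluster therefore contains an even number of vertices of $Y$, and $z\in\eta^0$. Given the past, and given that the step is a core step, it ends at a uniformly random neighbour $z'$ of $z$ in $G_0$. It changes $\eta^0$ by $\{z,z'\}$. The initial condition follows by summing the degrees over each cluster, and the last statement follows from Lemma \ref{lem:tokens}.
\end{proof}

\section{Calculating the cover time}\label{sec:cover}

Theorem \ref{thm:rule} follows from Lemma \ref{lem:tokens}, Corollary \ref{cor:tokens}(i) and the trivial bound $T_E\ge m\ge n-1$. We turn to Theorem \ref{thm:main}, and write $\Lambda=\Lambda(G)$.

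\subsection{The upper bound}

Fix any rule. If $k\ge\sqrt n$, repeated use of Lemma \ref{lem:halve} gives $C_E^b(G)=O(n\log n)=O(n\Lambda)$. So assume $k<\sqrt n$ and put $b=k+2$. At all times $|\eta|\le b$ and $|Y|\le b$. No blue step has yet been taken from a vertex that is still active. Lemma \ref{lem:avoid} therefore bounds the probability that a given subgraph is still red after $T$ further blue steps.

\paragraph{Phase one: removing cycles.}
The number of families of edge-disjoint cycles of total length $\ell$ is at most $2^\ell e^{\Lambda\ell}$, since there are at most $2^\ell$ sequences of lengths and $N_i\le e^{\Lambda i}$ for all $i$. Such a family covers at least $2\ell/\Delta$ vertices. After a block of $b\tau+C_1\Lambda n$ blue steps, the probability that some family of total length at least $b$ is red is at most
$$
\sum_{\ell\ge b}2^\ell e^{\Lambda\ell}\,5^b\exp\{-2cC_1\Lambda\ell/\Delta\}\le\frac12,
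$$
if $C_1$ is large. Repeating the block, we find that after expected time $O(n\Lambda)$ no such family is red. Deleting a maximal family of edge-disjoint cycles leaves a forest. So from then on the cycle space of the red graph has dimension less than $b$.

\paragraph{Phase two: shrinking the red graph.}
Suppose the red graph $R$ has $a\ge b^2$ edges. Every later red graph is a subgraph of $R$ with at most $b$ vertices of odd degree. There are at most $(2a+1)^b$ choices for the set of these vertices. Each choice is realised by at most $2^b$ subgraphs, since any two of them differ by an element of the cycle space. A subgraph with more than $a/2$ edges covers at least $a/\Delta$ vertices. Hence after a block of $b\tau+C_2nb(\log a)/a$ blue steps, more than $a/2$ edges are red with probability at most
$$
(2a+1)^b\,2^b\,5^b\exp\{-cC_2b\log a/\Delta\}\le\frac12,
$$
if $C_2$ is large. So the number of red edges is halved in expected time $O(b\tau+nb(\log a)/a)$. Summing over the successive values $a\ge b^2$, we reach fewer than $b^2$ red edges in expected time $O(b\tau\log n+n)=O(n)$.

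\paragraph{Phase three: the last edges.}
Now $|A|\le2b^2$, and by Lemma \ref{lem:halve} the remaining edges are covered in expected time $O(n\log b)=O(n\Lambda)$. Adding the $m$ red steps proves the upper bound.

\subsection{The lower bound}

Since $T_E\ge n-1$, we may assume that $\Lambda$ exceeds a large constant. If $k_0\ge e^{\Lambda/10}$, we are done by Lemma \ref{lem:coretokens} and Corollary \ref{cor:tokens}(i), applied to $G_0$. Assume therefore that $k_0<e^{\Lambda/10}$. There are then at most $b=k_0+1$ tokens on the core, and we show that they must visit many places.

Give each vertex an independent, uniformly random ordering of its edges, and let the walk leave an active vertex by its first red edge. Given the trajectory so far, the red edges at a vertex are in uniformly random relative order. So this generates the uniform rule.

Call a core vertex \emph{eligible} if it has even degree in $G_0$ and the walk does not start in its cluster. At most $b$ core vertices are ineligible, and initially no eligible vertex lies in $\eta^0$. A \emph{trap} is either a cycle of $G_0$ on eligible vertices, or a single eligible vertex whose cluster has an edge. Given a trap with vertex set $K$, let $F$ consist of the edges of the cycle, if any, and all edges in the clusters of $K$. Then $F\ne\emptyset$, and every $z\in K$ has an even number of edges outside $F$. The trap is \emph{armed} if the edges of $F$ come last in the ordering at every $z\in K$. This has probability at least $2^{-\Delta|K|}$, independently for disjoint traps.

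If the trap is armed, all of $F$ stays red until a core step ends in $K$. Indeed, until then the walk can arrive at $z\in K$ only along a red edge outside $F$. After the arrival $z$ has an odd number of red edges outside $F$, so the walk leaves by one of them.

We claim that for some $\ell\ge1$ there are $M\ge e^{0.4\Lambda\ell}$ disjoint traps of size $\ell$. Let $\nu$ be the number of clusters that have an edge. If $\nu\ge e^{\Lambda/2}$, take $\ell=1$ and $M=\nu-b$. Otherwise $k\le k_0+C\nu<e^\Lambda-1$, so $N_\ell+1=e^{\Lambda\ell}$ for some $\ell\ge3$. Every cycle lies in the core or in a cluster, and at most $C\nu$ lie in clusters. Each vertex is on at most $\Delta^\ell$ cycles of length $\ell$. A greedy selection therefore gives at least
$$
\frac{N_\ell-C\nu-b\Delta^\ell}{\ell\Delta^\ell}\ge e^{0.4\Lambda\ell}
$$
disjoint traps, proving the claim.

Since $M\le n$, we have $\Lambda\ell\le2.5\log n$, and hence $b\ell\le\sqrt{n_0}$. With probability at least $1/2$, at least $e^{0.3\Lambda\ell}$ of the traps are armed. Condition on orderings for which this happens. The blue steps are still uniformly random, and a token of $\eta^0$ must enter every armed trap before all edges are covered. Lemma \ref{lem:coupon}, applied to $G_0$, now gives
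$$
C_E^b(G)\ge\frac12\cdot\frac{cn_0}{\ell}\log\frac{e^{0.3\Lambda\ell}}{Cb\ell}=\Omega(n\Lambda).
$$
This completes the proof of Theorem \ref{thm:main}.

\section{Token counts}\label{sec:counts}

\begin{proof}[Proof of Lemma \ref{lem:key}]
With $c_0$ as in Lemma \ref{lem:green}(v), let $\delta=c_0/2\Delta$ and define $\beta$ by $e^{\beta\delta}=2\Delta$. For a token $x\in\eta$ put
$$
S_x=\sum_{y\in\eta\setminus\{x\}}g(x,y),\qquad w_x=e^{-\beta S_x},\qquad\text{and let}\qquad\Phi(\eta)=\sum_{x\in\eta}w_x .
$$
Clearly $\Phi(\eta)\le|\eta|$. As $j\le n/\log n$, Lemma \ref{lem:green}(iii) shows that the initial average of $S_x$ is at most $C$. By Jensen's inequality, $\Phi(\eta_0)\ge4\alpha j$ for some constant $\alpha>0$. We will prove that, whichever token is moved,
\begin{equation}\label{eq:drift}
\E(\Phi(\eta_{t+1})\mid\FF_t)\ge\Phi(\eta_t)-Cj/n .
\end{equation}
Given this, $\E\Phi\ge2\alpha j$ after $\lceil c_1n\rceil$ steps, if $c_1$ is small. Since $\Phi\le|\eta|\le j$, the lemma follows.

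Suppose the token at $x$ moves to the random neighbour $x'$. Let $w'_y$ be the new weight of the token that was at $y$, with $w'_y=0$ if it is annihilated. Annihilation of other tokens can only increase a weight, because $g\ge0$. We use the following averaging fact.
\begin{quote}
$(*)$ If $Pu(x)\le u(x)+\delta$, and $u(z)\ge u(x)+c_0$ for some neighbour $z$ of $x$, then another neighbour $x^*$ has $u(x^*)\le u(x)-\delta$.
\end{quote}
Indeed, the differences $u(y)-u(x)$ over the other neighbours $y$ sum to at most $\Delta\delta-c_0=-\Delta\delta$.

\emph{Tokens $y\ne x$ not adjacent to $x$.} Such a token survives, and $S_y$ increases by at most $g(x',y)-g(x,y)$. This has mean at most $C/n$, so Jensen's inequality gives $\E w'_y\ge w_y-C/n$.

\emph{Tokens $z$ adjacent to $x$.} By Lemma \ref{lem:green}(i) and (v), we may apply $(*)$ to $u=g(\cdot,z)$. With probability at least $1/\Delta$ we have $x'=x^*$, in which case $z$ survives and $S_z$ drops by at least $\delta$. Hence
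\begin{equation}\label{eq:double}
\E w'_z\ge e^{\beta\delta}w_z/\Delta=2w_z .
\end{equation}

\emph{The moving token.} Let $u=\sum_{y\in\eta\setminus\{x\}}g(\cdot,y)$. Then $u(x)=S_x$ and $Pu(x)\le u(x)+Cj/n\le u(x)+\delta$. If $x'$ is unoccupied then $w'_x=e^{-\beta u(x')}$. There are three cases.
\begin{enumerate}[(a)]
\item No neighbour of $x$ is occupied. Jensen's inequality gives $\E w'_x\ge w_x-Cj/n$.
\item Some occupied neighbour $z$ has $S_z\le S_x$. Then $w_z\ge w_x$, so by \eqref{eq:double} the expected gain of $z$ pays for the whole of $w_x$.
\item There is an occupied neighbour, and every occupied neighbour $z$ has $S_z>S_x$. For each such $z$,
$$
u(z)=S_z+g(z,z)-g(z,x)>u(x)+c_0 .
$$
By $(*)$ some neighbour $x^*$ has $u(x^*)\le u(x)-\delta$, and it must be unoccupied. So $\E w'_x\ge e^{\beta\delta}w_x/\Delta\ge w_x$.
\end{enumerate}
Summing over the tokens proves \eqref{eq:drift}.
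\end{proof}

\section{The red trails}\label{sec:trails}

We now prove Theorem \ref{thm:sharp}. The plan is to find $n^{1-o(1)}$ red trails that can be lost only when a blue step hits them, and to bound the rate at which they are lost. Put
$$
\omega=\log\log n,\qquad L=e^{\omega^3},\qquad\text{so that}\qquad L^{O(\log L)}=n^{o(1)} .
$$

\subsection{Choosing the trails}

Run the walk until it first stands at an exhausted vertex with $|A|\le n/\log^2n$. By Lemma \ref{lem:halve} and Markov's inequality, w.h.p.\ this takes at most $n\omega^2$ blue steps. By Corollary \ref{cor:tokens}(ii), w.h.p.\ $|Y|\ge n/L$ at that moment. Condition on such a state, restart the clock, and call the current active set $A_0$.

We generate the rest of the walk as follows. Each vertex receives a uniformly random ordering of its edges. Each vertex outside $Y$ also receives a uniformly random pairing of its red edges, and is called \emph{paired} until a blue step first ends there. All these choices are independent. The walk leaves an active paired vertex along the partner of the edge by which it arrived, and leaves any other active vertex along its first red edge. In either case, given the trajectory so far, the edge is uniform among the red edges available. We reveal at once all the pairings and the orderings on $Y$. The ordering at a paired vertex is revealed when it ceases to be paired.

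By a \emph{trail} we mean a walk along distinct red edges, with two distinct ends in $Y$, whose interior vertices are paired and whose consecutive edges are partners. A paired vertex has an even number of red edges, so an end is never also an interior vertex. A trail is \emph{armed} if at each end its edge is last in the ordering.

An armed trail stays red and armed until a blue step ends at one of its vertices. The walk cannot join it at an interior vertex, because of the pairings. If the walk arrives at an end along another red edge, then that end has a positive even number of red edges left, and the walk leaves by one outside the trail.

Follow the pairings from every red edge at every vertex of $Y$. Each such vertex has an odd number of red edges, so it is joined to at least one other vertex of $Y$. This gives at least $n/2L$ edge-disjoint trails. There are only $o(n)$ red edges, so $o(n/L)$ of these trails are longer than $L$. Next let
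$$
\Gamma(v)=\sum_{y\in A_0}g(v,y),\qquad B=\{v\in A_0:\Gamma(v)>C_3\log L\}.
$$
Lemma \ref{lem:green}(iii), with $U=B$ and $W=A_0$, gives $|B|\le n/L^2$ if $C_3$ is large. Each vertex lies on at most $r$ of the trails. We can therefore select $\Omega(n/L^2)$ vertex-disjoint trails of length at most $L$ which avoid $B$. They are armed independently with probability $r^{-2}$. So w.h.p.\ at least $n/L^3$ of them are armed, and we declare these \emph{live}.

A live trail is updated when a blue step ends at one of its vertices $v$. If $v$ is an end, the trail dies. If $v$ is interior, take the shorter of two pieces: the one from the first end to the first occurrence of $v$, and the one from the last occurrence of $v$ to the other end. With probability $1/r$, the edge of this piece at $v$ is last in the newly revealed ordering. In that case the walk leaves $v$ by another edge, $v$ joins $Y$, and the piece is an armed trail of at most half the length. It replaces the old trail. Otherwise the trail dies. As long as some trail is live, the edges have not all been covered.

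\subsection{Hitting the ends}

Consider a trail with vertex set $K$ and ends $u,u'$. For the lazy walk, define
$$
f(y)=1-\Pr\nolimits_y\{H_K\le\tau\text{ and }K\text{ is first hit at }u\text{ or }u'\}.
$$
Thus $f=0$ at the ends and $f=1$ at the interior vertices.

\begin{lemma}\label{lem:ends}
Uniformly over all trails, the following hold.
\begin{enumerate}[(i)]
\item $1-f(y)\le r(g(y,u)+g(y,u'))$ for all $y$.
\item $f(y)\ge c$ for $y\notin\{u,u'\}$.
\item $Pf(y)\ge(1-\rho)f(y)$ for $y\notin K$, where $\displaystyle\rho=(1+o(1))\frac{2(r-2)}{rn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right-hand side in (i) is the expected number of visits to $\{u,u'\}$ up to time $\tau$, which proves (i). By Lemma \ref{lem:green}(iv), it exceeds $1/2$ for at most $C$ vertices. Since $G-\{u,u'\}$ is connected, with probability at least $c$ the walk from $y$ reaches one of the other vertices within $C$ steps, avoiding $u$ and $u'$. It then avoids them for $\tau$ further steps with probability at least $1/2$. This proves (ii).

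For (iii), start the lazy walk at $u$ and lift it to the $r$-regular tree. To avoid $K$ at times $1,\dots,\tau/4$, it must in particular avoid the lifts of $u$ and of the neighbour of $u$ on the trail. This has probability
$$
\frac12\cdot\frac{r-1}r\cdot\frac{r-2}{r-1}+o(1)=\frac{r-2}{2r}+o(1).
$$
For $y\notin K$ and $t\ge\tau/2$, let $e_t(y)$ be the probability that the lazy walk from $y$ has $H_K=t$ and first hits $K$ at an end. Reverse the path, keep the avoidance condition only for the first $\tau/4$ steps, and apply \eqref{eq:mix} to the remaining steps. Summing over the two ends,
$$
e_t(y)\le e^*:=(1+o(1))\frac{r-2}{rn}.
$$
By the Markov property at time $\tau/2$,
$$
f(y)-Qf(y)=e_{\tau+1}(y)\le e^*\Pr\nolimits_y\{H_K>\tau/2\}\le e^*\,(f(y)+\tau e^*).
$$
By (ii) the last expression is $(1+o(1))e^*f(y)$. Now use $P-I=2(Q-I)$.
\end{proof}

\subsection{Counting live trails}

At each time $t$, all tokens except the one at $X$ lie in $Y\subseteq A_0$. The ends $u,u'$ of a live trail lie outside $B$. Parts (i) and (ii) of Lemma \ref{lem:ends} therefore give
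\begin{equation}\label{eq:product}
\prod_{y\in\eta_t\setminus\{u,u'\}}f(y)\ge c\exp\{-C(\Gamma(u)+\Gamma(u'))\}\ge\mu:=L^{-C_4}
\end{equation}
for some constant $C_4$. Put $\kappa=\mu/r$. Give a dead trail weight $0$, and a live trail of length $\ell$ the weight
$$
w=\kappa^{\,i}\prod_{y\in\eta_t\setminus\{u,u'\}}f(y),\qquad i=\lfloor\log_2\ell\rfloor .
$$
Live trails have $n^{-o(1)}\le w\le1$. Let $W_t$ be the total weight at time $t$, so that $W_0\ge n^{1-o(1)}$.

Consider a blue step from $x$ to $x'$ and a live trail. As $x$ is exhausted, $x\notin K$. Write $w=\kappa^i\Pi f(x)$, where $\Pi\le1$ is the product over the remaining tokens. Given $x'$, the expected new weight is at least $\kappa^i\Pi f(x')$. This is clear if $x'$ is an end. It also holds if $x'\notin K$, since annihilation only removes factors that are at most $1$. If $x'$ is interior, then by \eqref{eq:product} the expected new weight is at least $r^{-1}\kappa^{i-1}\mu=\kappa^i$. Lemma \ref{lem:ends}(iii) now yields
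\begin{equation}\label{eq:sub}
\E(W_{t+1}\mid\FF_t)\ge(1-\rho)W_t .
\end{equation}

It remains to control the fluctuations. We may assume $\e<1/2$. Let $T=\lfloor(1-2\e)\rho^{-1}\log n\rfloor$. Let $\sigma$ be the minimum of $T$ and the first time at which at most $n^\e$ trails are live. Put $Z_t=(W_{t+1}-W_t)/W_t$ for $t<\sigma$.

For a live trail let $\psi(y)=\sum_vg(y,v)$, summed over the vertices $v$ of the \emph{original} trail. A step from $x$ to $x'$ changes its weight by at most $C(\psi(x)+\psi(x'))$. If $x'\notin K$, this follows from Lemma \ref{lem:ends}(i) and (ii), because the weight is multiplied by $f(x')/f(x)$ or by $1/(f(x)f(x'))$. If $x'\in K$, it holds because $\psi(x')\ge1/r$.

Consider the period before $\sigma$ during which the number of live trails lies in $(s/2,s]$, where $s\ge n^\e$ is a power of $2$. Let $\Psi$ be the sum of the functions $\psi$ over the trails live at the start of this period. The original trails are disjoint, so Lemma \ref{lem:green}(ii) gives
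$$
\max_y\Psi(y)\le\tau+1,\qquad\sum_yP\Psi(y)=\sum_y\Psi(y)\le s(L+1)(\tau+1).
$$
During the period $W_t\ge sn^{-o(1)}$. Hence $|Z_t|\le1/2$, and
$$
Z_t^2\le n^{o(1)}s^{-2}\,\bigl(\Psi(x_t)+\Psi(x_t')\bigr).
$$
By Lemma \ref{lem:occupation}, each vertex occurs as $x_t$ an expected $O(\log n)$ times in the period. So the expected sum of $Z_t^2$ over the period is at most $n^{o(1)}/s$. Summing over $s$,
$$
\E\sum_{t<\sigma}Z_t^2\le n^{-\e+o(1)}=o(1).
$$
This also bounds the variance of $\sum_{t<\sigma}(Z_t-\E(Z_t\mid\FF_t))$. Using \eqref{eq:sub}, and $\log(1+z)\ge z-z^2$ for $|z|\le1/2$, we conclude that w.h.p.
$$
\log W_\sigma\ge\log W_0-\rho\sigma-1\ge(2\e-o(1))\log n .
$$
Weights are at most $1$, so more than $n^\e$ trails are live at time $\sigma$. Thus $\sigma=T$, and
$$
T_E\ge T=(1-2\e-o(1))\frac r{2(r-2)}\,n\log n .
$$
As $\e$ is arbitrary, Theorem \ref{thm:sharp} follows.

\section{The unvisited vertices}\label{sec:vertex}

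We finish with the proof of Theorem \ref{thm:vertex}. Here all steps are counted, and constants may depend on $\Delta,q,\e$. The second half of the argument conditions on the places where the walk enters and leaves small regions, an idea taken from Benjamini, Gurel-Gurevich and Morris \cite{BGM}.

Let $N(v)$ be the neighbourhood of $v$. For $q$-avoidable $v$, put $B_v=\{v\}\cup N(v)\cup D_v$. These sets are connected and of bounded size. So we can select $M\ge cn$ avoidable vertices whose sets $B_v$ are disjoint and do not contain the starting vertex.

\paragraph{Phase one: exhausting $D_v$.}
As long as $D_v$ contains an active vertex, we make two demands on behalf of $v$.
\begin{enumerate}[(a)]
\item From a vertex of $N(v)$, the walk does not move to $v$.
\item From an exhausted vertex of $D_v$, it moves one step closer, within $G[D_v]$, to the active vertices of $D_v$.
\end{enumerate}
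Say that $v$ \emph{fails} when a demand is not met, and is \emph{sealed} when all of $D_v$ becomes exhausted without a failure. No further demands are made in either case.

While the demands are met, no blue step ends in $N(v)$. Each $u\in N(v)$ has an even number of edges other than $uv$, so whenever the walk arrives at $u$ one of these is still red. Every demand is therefore met with conditional probability at least $1/\Delta$. Each demand of type (a) uses up a red edge at $N(v)$. At most $q$ consecutive demands of type (b) are followed by a red step from $D_v$. So $v$ makes at most $J=\Delta^2+\Delta q^2$ demands.

No step is subject to demands from two vertices. We may thus give each $v$ its own $J$ independent coins, each with success probability $1/\Delta$, coupled so that a demand is met whenever the corresponding coin succeeds. The number of vertices that never fail dominates $\Bin(M,\Delta^{-J})$, and w.h.p.\ it is at least $c_2n$ for a constant $c_2>0$.

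At the moment $v$ is sealed, it is unvisited and the walk is outside $N(v)$. To see the latter, note that the number of edges between $N(v)$ and $D_v$ is even, and that each has been crossed exactly once.

\paragraph{Phase two: avoiding $v$.}
Form the \emph{record} of the walk by deleting, for each selected $v$, all steps that have both ends in $B_v$ and are taken after $v$ is sealed. Stop the walk when the record has $T=\lfloor c'n\log n\rfloor$ steps; the walk itself has then taken at least $T$ steps. The record determines which vertices have failed and which are sealed. For sealed $v$, it also determines the number $J_v$ of completed sojourns in $B_v$ after sealing, with the first vertex and the exit edge of each. These all meet $D_v$, and $\sum_vJ_v\le T$.

Once $v$ is sealed, all edges at $D_v$ are blue. The steps deleted for $v$ therefore do not affect the transition probabilities outside $B_v$, and the transition probabilities inside $B_v$ are affected by no other steps. Consequently the probability of a trajectory factorises. There is one factor determined by the record, and for each sealed $v$ there is one factor for the steps taken from $B_v$ after sealing, exits included. Given the record, the deleted portions for different $v$ are thus independent, each with law proportional to its factor.

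For a given $v$, the factors of all possible deleted portions sum to at most $1$, as their sum is the probability of obtaining the prescribed exits from the prescribed entrances. In one possible portion, every sojourn follows a path within $D_v$, and its factor is at least $\Delta^{-qJ_v}$. So $v$ is still unvisited at the end with conditional probability at least $\Delta^{-qJ_v}$.

W.h.p.\ at least $c_2n$ vertices have not failed. If one of them is not sealed, it is unvisited. Otherwise at least half of them have $J_v\le2T/c_2n$, and for small $c'$ each of these is unvisited with conditional probability at least $n^{-1/2}$, independently. In either case w.h.p.\ some vertex is unvisited, so $T_V>T$. This proves Theorem \ref{thm:vertex}.

\begin{thebibliography}{99}

\bibitem{BGM} I. Benjamini, O. Gurel-Gurevich and B. Morris, Linear cover time is exponentially unlikely, \emph{Probab. Theory Related Fields} 155 (2013), 451--461.

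\bibitem{BCF} P. Berenbrink, C. Cooper and T. Friedetzky, Random walks which prefer unvisited edges: exploring high girth even degree expanders in linear time, \emph{Random Structures Algorithms} 46 (2015), 36--54.

\bibitem{Bo} B. Bollob\'as, \emph{Random Graphs}, second edition, Cambridge University Press, 2001.

\bibitem{CFJ} C. Cooper, A. Frieze and T. Johansson, The cover time of a biased random walk on a random cubic graph, arXiv:1801.00760 (2018).

\bibitem{CTW} D. Coppersmith, P. Tetali and P. Winkler, Collisions among random walks on a graph, \emph{SIAM J. Discrete Math.} 6 (1993), 363--374.

\bibitem{Fe} U. Feige, A tight lower bound on the cover time for random walks on graphs, \emph{Random Structures Algorithms} 6 (1995), 433--438.

\bibitem{Fr} J. Friedman, A proof of Alon's second eigenvalue conjecture and related problems, \emph{Mem. Amer. Math. Soc.} 195 (2008).

\bibitem{HK} J. Haslegrave and P. Keevash, Dissipative particle systems on expanders, arXiv:2404.04149 (2024).

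\bibitem{J} T. Johansson, The cover time of a biased random walk on a random regular graph of odd degree, \emph{Electron. J. Combin.} 27(4) (2020), P4.11.

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, Ramanujan graphs, \emph{Combinatorica} 8 (1988), 261--277.

\bibitem{OS} T. Orenshtein and I. Shinkar, Greedy random walk, \emph{Combin. Probab. Comput.} 23 (2014), 269--289.

\bibitem{SJ} A. Sinclair and M. Jerrum, Approximate counting, uniform generation and rapidly mixing Markov chains, \emph{Inform. and Comput.} 82 (1989), 93--133.

\end{thebibliography}

\end{document}
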